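\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ed}{\operatorname{e-dim}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\wt}{\operatorname{w}}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\dd}{\mathfrak d}
\newcommand{\e}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Universal compacta of uncountable weight]
{Universal compacta of uncountable weight in extension theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a countable and locally finite CW complex and $\tau$ an
uncountable cardinal. We ask when the class of compact Hausdorff spaces
of weight $\le\tau$ and extension dimension $\le[L]$ has a universal
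element. If $\tau$ is a strong limit cardinal, or if GCH holds, it has
one for every $L$. After adding more than $\tau$ Cohen reals, it has one
exactly when $L$ is quasi-finite with respect to compacta. For $n\ge2$,
a universal compactum of weight $\omega_1$ and integral cohomological
dimension $n$ exists if and only if $\dd=\omega_1$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the existence of universal compacta in extension
theory. Given a CW complex $L$ and an infinite cardinal $\tau$, let
$\C_L(\tau)$ be the class of compact Hausdorff spaces of weight
$\le\tau$ and extension dimension $\le[L]$. For which $L$ does this
class contain a universal element? Universal compacta exist when the
inequality $\ed X\le[L]$ passes to Stone--\v Cech compactifications
\cite{ch99}. The complexes with this property are the quasi-finite ones
\cite{kar,karval}, and they need not be equivalent to finitely dominated
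complexes. In the opposite direction, Karasev and Valov \cite{kv} proved
that $L$ is quasi-finite if $\C_L(\omega)$ has a universal element which
is also an absolute extensor in dimension $[L]$ for Polish spaces. Their
proof depends on the extensor property. It leaves open whether
universality alone imposes a finiteness condition on $L$, as had been
conjectured (see \cite{ch02} and \cite[Problem~3]{kar}).

We show that for uncountable weights the answer depends on set theory,
and that both extreme answers occur (Theorem~\ref{main}). Under the
generalized continuum hypothesis (GCH), the class $\C_L(\tau)$ has a
universal element for \emph{every} complex $L$ and every uncountable
$\tau$. For strong limit cardinals $\tau>\omega$ this needs no
additional axioms. On the other hand, after adding more than $\tau$
Cohen reals, $\C_L(\tau)$ has a universal element if and only if $L$ is
quasi-finite with respect to compacta. In that model we thus obtain a
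counterpart of the theorem of \cite{kv} with no extensor hypothesis,
together with its converse. We do not obtain a characterization of the
complexes that have a \emph{metrizable} universal compactum.

We apply these results to cohomological dimension. Universal separable
metrizable spaces of a given cohomological dimension were constructed in
\cite{dm,ols}. The corresponding problem for compacta goes back to
\cite{west}, and the negative results of \cite{zar,kv} concern only
universal compacta that are absolute extensors. Let $n\ge2$, and let $G$
be a countable abelian group which is not a rational vector space. We
prove that the least weight of a compact space of finite $\dim_G$
containing all metrizable compacta with $\dim_G\le n$ is the dominating
number $\dd$. In particular, a universal compactum of weight $\omega_1$
for $\dim_G\le n$ exists if and only if $\dd=\omega_1$. For every
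nonzero $G$, including $\Q$, the existence of such a compactum is
independent of ZFC (Theorem~\ref{cohom}).

Three of our tools have older sources. The transfinite enumeration in
the existence proof is of the kind used for universal structures by
J\'onsson \cite{jon}. Cohen reals are a known way of destroying
universal objects, see \cite{ks}. The use of Miller's theorem to keep a
map essential along an inverse sequence is due to Dydak and Walsh
\cite{dw}, and we follow the version of Levin \cite{lev1} (see also
\cite{cdsvv}).

\section{Preliminaries}

A \emph{complex} is a nonempty, countable, locally finite CW complex. A
\emph{compactum} is a compact Hausdorff space, not necessarily
metrizable. Maps are continuous, $I=[0,1]$, and $\wt(X)$ is the weight
of $X$. The letters $\lambda$ and $\tau$ denote infinite cardinals. We
fix a complex $L$ and nonempty finite subcomplexes
$L_0\subset L_1\subset\cdots$ whose union is $L$. For a compactum $X$,
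the inequality $\ed X\le[L]$ means that each map from a closed subset of
$X$ to $L$ extends over $X$. We write $\C_L$ for $\C_L(\omega)$, the
class of metrizable compacta with $\ed\le[L]$. A member of a class is
\emph{universal} if all members of the class embed in it.

Every complex $K$ is a separable metrizable ANR. Hence maps from closed
subsets of compacta to $K$ extend to neighborhoods and have the homotopy
extension property. A map from a compactum to $K$ is homotopic to all
maps sufficiently close to it. Also
\begin{equation}\label{cont}
[\,\varprojlim X_\alpha,K]=\varinjlim\,[X_\alpha,K]
\end{equation}
for every inverse system of compacta \cite{ms}.

\begin{pro}\label{standard}
Let $X$ be a compactum. Then $\ed X\le[L]$ in each of the following
cases:
\begin{itemize}
\item[(a)] $X$ is an inverse limit of compacta with $\ed\le[L]$;
\item[(b)] there is a map of $X$ to a zero-dimensional compactum all of
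whose fibers have $\ed\le[L]$.
\end{itemize}
\end{pro}

\begin{proof}
Let $A\subset X$ be closed and $f\colon A\to L$ a map. In case (a),
apply \eqref{cont} to $A$, extend at the resulting stage of the system,
and use homotopy extension. In case (b), $f$ extends over the union of
$A$ and any one fiber, hence over the union of $A$ and a clopen set
containing that fiber. Finitely many disjoint clopen sets of this kind
cover $X$.
\end{proof}

A \emph{$K$-problem} on a compactum $B$ is a pair $(A,f)$, where
$A\subset B$ is closed and $f\colon A\to K$ is a map. A map
$g\colon Z\to B$ \emph{solves} this problem if $fg|_{g^{-1}(A)}$ extends
to a map $Z\to K$.

\begin{lem}\label{problems}
Let $K$ be a complex and $B$ a compactum with $\wt(B)\le\lambda$. There
is a family $\E(B,K)$ of at most $\lambda$ $K$-problems on $B$ with the
following property. For every $K$-problem $(C,\varphi)$ on $B$ there is
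$(A,f)\in\E(B,K)$ such that $C\subset\Int A$ and $f|_C\simeq\varphi$.
\end{lem}

\begin{proof}
Fix a base of size $\le\lambda$. Let $A$ run over the closures of finite
unions of its members, and let $f$ run over a dense subset of $C(A,K)$
of size $\le\lambda$. Given $(C,\varphi)$, extend $\varphi$ over a
neighborhood of $C$, choose $A$ inside this neighborhood with
$C\subset\Int A$, and approximate.
\end{proof}

Let $B_\infty$ be the limit of an inverse sequence of compacta $B_i$,
with projections $p_i$. By \eqref{cont} and Lemma~\ref{problems}, for
each $K$-problem $(C,\varphi)$ on $B_\infty$ there are $i$ and
$(A,f)\in\E(B_i,K)$ such that
\begin{equation}\label{reduce}
p_i(C)\subset\Int A\qquad\text{and}\qquad fp_i|_C\simeq\varphi .
\end{equation}

We call $L$ \emph{quasi-finite with respect to compacta} if for every
$i$ there is $j\ge i$ such that, whenever $Z\in\C_L$ and $A\subset Z$ is
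closed, each map $A\to L_i$ extends to a map $Z\to L_j$. In the
terminology of \cite{kv}, the pair $L_i\subset L_j$ is $[L]$-connected
with respect to metrizable compacta. The quasi-finite complexes of
\cite{kar} satisfy the same condition for Polish spaces $Z$, so they are
quasi-finite with respect to compacta.

Let $\dd(\lambda)$ be the least size of a set $D$ of functions
$\lambda\to\omega$ such that every function $\lambda\to\omega$ is
pointwise bounded by a member of $D$. Then
$\dd(\lambda)\le2^\lambda$, and $\dd(\omega)=\dd$ is the dominating
number, which satisfies $\omega_1\le\dd\le2^\omega$ \cite{blass}.

For a countable abelian group $G$, the inequality $\dim_GX\le n$ means
$\ed X\le[K(G,n)]$. Equivalently, $\check H^j(X,A;G)=0$ for all $j>n$
and all closed $A\subset X$. We need the following consequences of
Bockstein's theorem and inequalities, see \cite{kuz} and
\cite[\S2]{dr}.

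\begin{pro}\label{bockstein}
{\rm(a)} If $G$ is not a rational vector space, then there is a prime
$p$ such that $\dim_{\Z/p}X\le\dim_GX+1$ for all compacta $X$.

{\rm(b)} If $\dim_{\Z/p}X\le1$ and $\dim_{\Z[1/p]}X\le1$, then
$\dim_GX\le2$ for all $G$.
\end{pro}

We also use Miller's theorem \cite{miller}: for a finite complex $R$,
the space of pointed maps $\Map_*(K(\Z/p,1),R)$ is weakly contractible.

\section{Results}

We begin with a quantitative form of the factorization theorem
(cf.\ \cite{lrs}).

\begin{lem}\label{family}
Let $B$ be a compactum with $\wt(B)\le\lambda$. There is a family of at
most $\dd(\lambda)$ maps $W\to B$, with $W\in\C_L(\lambda)$, such that
every map to $B$ from a compactum with $\ed\le[L]$ factors through one
of them. If $L$ is quasi-finite with respect to compacta, then a single
map suffices.
\end{lem}

\begin{proof}
Regard $L$ as a subspace of $I^\omega$. Put $B_0=B$ and, inductively,
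\[
\E_i=\E(B_i,L),\qquad B_{i+1}=B_i\times(I^\omega)^{\E_i}.
\]
Let $\E$ be the disjoint union of the sets $\E_i$. Then
$|\E|\le\lambda$, and the limit $B_\infty=B\times(I^\omega)^{\E}$ has
weight $\le\lambda$. For $h\colon\E\to\omega$, let $W_h$ consist of the
points $x\in B_\infty$ such that, for all $i$ and all
$e=(A,f)\in\E_i$,
\[
x_e\in L_{h(e)},\qquad\text{and}\qquad
x_e=f(p_i(x))\ \text{ if }\ p_i(x)\in\Int A .
\]
The set $W_h$ is closed, and $W_h\subset W_{h'}$ for $h\le h'$.

Let $(C,\varphi)$ be an $L$-problem on $W_h$, and choose
$e=(A,f)\in\E_i$ as in \eqref{reduce}. The coordinate $x\mapsto x_e$
maps $W_h$ to $L$ and extends $fp_i|_C$. So $\varphi$ extends over $W_h$
too, and $W_h\in\C_L(\lambda)$.

Now let $g_0\colon Z\to B$ be a map of a compactum with $\ed Z\le[L]$.
Suppose that a lift $g_i\colon Z\to B_i$ has been defined. For each
$e=(A,f)\in\E_i$ extend $fg_i|_{g_i^{-1}(A)}$ to a map
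$g_e\colon Z\to L$, and choose $h(e)$ with $g_e(Z)\subset L_{h(e)}$. The
maps $g_i$ and $g_e$ together give a lift $g_{i+1}\colon Z\to B_{i+1}$.
In the limit we get a lift of $g_0$ to $W_h$. Thus the projections
$W_h\to B$, with $h$ in a pointwise cofinal set, form the required
family.

Suppose that $L$ is quasi-finite with respect to compacta, and let
$L_i\subset L_j$ be as in the definition. The defining property then
holds for every compactum $Z$ with $\ed Z\le[L]$. Indeed, extend a given
map $A\to L_i$ to a map $Z\to I^\omega$. By the part already proved, the
latter factors through some $v\colon W\to I^\omega$ with $W\in\C_L$, and
$v|_{v^{-1}(L_i)}$ extends to a map $W\to L_j$. It follows that in the
previous paragraph $h(e)$ can be chosen to depend only on $e=(A,f)$,
namely on a subcomplex $L_i$ containing $f(A)$. So one function $h$
serves for all $Z$ and $g_0$.
\end{proof}

A lift of an embedding is an embedding. Taking $B=I^\tau$, we therefore
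obtain the following statement, which for quasi-finite complexes is
known from \cite{ch99,kar,karval}.

\begin{pro}\label{qf}
If $L$ is quasi-finite with respect to compacta, then $\C_L(\tau)$ has a
universal element for every $\tau$.
\end{pro}

In an uncountable weight we can dispense with quasi-finiteness by
treating the maps of Lemma~\ref{family} one at a time.

\begin{pro}\label{exist}
Let $\tau$ be uncountable, and suppose that $\dd(\lambda)\le\tau$ for
all infinite $\lambda<\tau$. Then $\C_L(\tau)$ has a universal element
for every complex $L$.
\end{pro}

\begin{proof}
Fix a surjection $\beta\mapsto(\alpha(\beta),\xi(\beta))$ of $\tau$ onto
$\tau\times\tau$ with $\alpha(\beta)\le\beta$ for all $\beta$. We
construct a continuous inverse spectrum
$\{U_\alpha,p_\alpha^\beta:\alpha\le\beta\le\tau\}$ with
$U_\alpha\in\C_L(|\alpha|+\omega)$, together with sections
$s_\alpha^\beta\colon U_\alpha\to U_\beta$ of the maps $p_\alpha^\beta$.

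Let $U_0$ be a point. As soon as $U_\alpha$ is defined for some
$\alpha<\tau$, apply Lemma~\ref{family} to $U_\alpha\times I^\alpha$
with $\lambda=|\alpha|+\omega$. Since $\lambda<\tau$, the resulting
family can be listed as
\[
(v_{\alpha,\xi},u_{\alpha,\xi})\colon W_{\alpha,\xi}\to
U_\alpha\times I^\alpha,\qquad \xi<\tau .
\]
Suppose that $U_\beta$ is defined, and write $\alpha=\alpha(\beta)$ and
$\xi=\xi(\beta)$. Let $U_{\beta+1}$ be the topological sum
$U_\beta\oplus W_{\alpha,\xi}$. Define $p_\beta^{\beta+1}$ to be the
identity on $U_\beta$ and $s_\alpha^\beta v_{\alpha,\xi}$ on
$W_{\alpha,\xi}$. Let $s_\gamma^{\beta+1}$, $\gamma\le\beta$, be
$s_\gamma^\beta$ followed by the inclusion
$U_\beta\subset U_{\beta+1}$. At limit ordinals take the limits of the
spaces and of the sections. The weight estimate is preserved, and so is
the inequality $\ed\le[L]$, by Proposition~\ref{standard}(a). In
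particular $U_\tau\in\C_L(\tau)$.

Let $Y\in\C_L(\tau)$. We may assume that $Y\subset I^\tau$; let
$\pi_\alpha\colon Y\to I^\alpha$ be the projections. We define a
strictly increasing continuous sequence of ordinals $\alpha_\nu\le\tau$,
and maps $e_\nu\colon Y\to U_{\alpha_\nu}$ compatible with the
projections of the spectrum, until $\alpha_\nu=\tau$. Start with
$\alpha_0=0$, and take limits at limit stages. Suppose that
$\alpha=\alpha_\nu<\tau$. There are $\xi<\tau$ and a map
$\ell\colon Y\to W_{\alpha,\xi}$ such that
\[
v_{\alpha,\xi}\ell=e_\nu\qquad\text{and}\qquad
u_{\alpha,\xi}\ell=\pi_\alpha .
\]
Choose $\beta$ with $(\alpha(\beta),\xi(\beta))=(\alpha,\xi)$. Put
$\alpha_{\nu+1}=\beta+1$, and let $e_{\nu+1}$ be $\ell$ followed by the
inclusion $W_{\alpha,\xi}\subset U_{\beta+1}$. Then
$\alpha<\alpha_{\nu+1}<\tau$ and
\[
p_\alpha^{\beta+1}e_{\nu+1}
=p_\alpha^\beta s_\alpha^\beta v_{\alpha,\xi}\ell=e_\nu .
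\]

The process ends at a limit stage with a map $e\colon Y\to U_\tau$. The
ordinals $\alpha_\nu<\tau$ are cofinal in $\tau$. So any two points of
$Y$ are separated by some $\pi_{\alpha_\nu}$, hence by $e_{\nu+1}$, and
hence by $e$. Thus $e$ is an embedding.
\end{proof}

We turn to the converse of Proposition~\ref{qf}. Cubes will carry the
maximum metric. Say that a map $g\colon Z\to I^r$ \emph{$\e$-factors}
through $v\colon W\to I^r$ if $\|v\ell-g\|\le\e$ for some map
$\ell\colon Z\to W$. A sequence of maps $g_j\colon Z_j\to I^r$, with
$Z_j\in\C_L$ and $r\ge1$, is \emph{$\e$-wild} if, for every compactum
$W$ with $\ed W\le[L]$ and every map $v\colon W\to I^r$, only finitely
many $g_j$ $\e$-factor through $v$. The next lemma shows that a failure
of quasi-finiteness already appears in a product of two members of
$\C_L$.

\begin{lem}\label{wild}
Suppose that $L$ is not quasi-finite with respect to compacta. Then
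$I\in\C_L$, and there are $\e>0$, $r\ge2$, a compactum $M\in\C_L$, a map
$m\colon M\to I^{r-1}$, and an $\e$-wild sequence of the form
\[
g_j=(ma_j,b_j)\colon Z_j\to I^{r-1}\times I,\qquad
a_j\colon Z_j\to M,\quad b_j\colon Z_j\to I .
\]
\end{lem}

\begin{proof}
If $L$ were disconnected, all members of $\C_L$ would be
zero-dimensional and would retract onto their nonempty closed subsets.
Then $L$ would be quasi-finite with respect to compacta. So $L$ is
connected, and $I\in\C_L$.

We first show that wild sequences exist. By assumption there is $i$ such
that for each $j\ge i$ some map $f_j\colon A_j\to L_i$, defined on a
closed subset of some $Z_j\in\C_L$, has no extension $Z_j\to L_j$. Embed
$L_i$ in a cube $I^r$, and extend $f_j$ to $g_j\colon Z_j\to I^r$.
Choose $\e>0$ such that the closed $\e$-neighborhood $N$ of $L_i$ admits
a retraction $\rho\colon N\to L_i$. Let $v\colon W\to I^r$ be a map of a
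compactum with $\ed W\le[L]$. Then $\rho v|_{v^{-1}(N)}$ extends to a
map $F\colon W\to L_s$ for some $s\ge i$. Suppose that
$\|v\ell-g_j\|\le\e$. The linear homotopy between $v\ell|_{A_j}$ and
$f_j$ stays in $N$, so $F\ell|_{A_j}\simeq f_j$ in $L_i$. Hence $f_j$
extends to a map $Z_j\to L_s$, and $j<s$. Thus $(g_j)$ is $\e$-wild.

Now take the least $r$ for which there is a $2\e$-wild sequence
$g_j\colon Z_j\to I^r$ for some $\e>0$. Since $I\in\C_L$ and every map
to $I$ factors through the identity, $r\ge2$. Write $g_j=(g_j',b_j)$
with $g_j'\colon Z_j\to I^{r-1}$. By minimality, $(g_j')$ is not
$\e$-wild. After passing to a subsequence, we find a compactum $M$ with
$\ed M\le[L]$, a map $m\colon M\to I^{r-1}$, and maps
$a_j\colon Z_j\to M$ with $\|ma_j-g_j'\|\le\e$. By Lemma~\ref{family} we
may take $M$ metrizable. The maps $(ma_j,b_j)$ are $\e$-close to the
terms of a $2\e$-wild sequence, so they form an $\e$-wild sequence.
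\end{proof}

Call a function $c\colon\tau\times\tau\to\omega$ a \emph{majorant} if
for every $d\colon\omega\times\omega_1\to\omega$ there are functions
$\varphi\colon\omega\to\tau$ and $\psi\colon\omega_1\to\tau$ such that
\[
d(n,\beta)\le c(\varphi(n),\psi(\beta))\qquad
\text{for all } n<\omega,\ \beta<\omega_1 .
\]

\begin{lem}\label{majorant}
Suppose that $L$ is not quasi-finite with respect to compacta, and that
some $U\in\C_L(\tau)$ contains a copy of every member of
$\C_L(\omega_1)$. Then there is a majorant
$c\colon\tau\times\tau\to\omega$.
\end{lem}

\begin{proof}
Take $\e$, $M$, $m$ and $g_j=(ma_j,b_j)$, $j<\omega$, from
Lemma~\ref{wild}. Let $\{u_\xi\}_{\xi<\tau}$ and
$\{v_\eta\}_{\eta<\tau}$ be dense in $C(U,I^{r-1})$ and $C(U,I)$,
respectively. Define $c(\xi,\eta)$ to be the largest $j$ such that $g_j$
$\e$-factors through $(u_\xi,v_\eta)\colon U\to I^r$, or $0$ if there is
no such $j$. This is well defined because the sequence is $\e$-wild.

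Given $d\colon\omega\times\omega_1\to\omega$, we encode it in a
compactum $Y$. Give $\omega$ and $\omega_1$ the discrete topology, and
let $Z_{n,\beta}$ be a copy of $Z_{d(n,\beta)}$. Let $X_1$, $X_2$, $X_3$
be the one-point compactifications of
\[
M\times\omega,\qquad I\times\omega_1,\qquad
\bigoplus_{n,\beta}Z_{n,\beta},
\]
respectively. Let $Y\subset X_1\times X_2\times X_3$ be the union of the
sets
\[
X_1\times\{\infty\}\times\{\infty\},\qquad
\{\infty\}\times X_2\times\{\infty\},
\]
and of all the graphs
\[
Y_{n,\beta}=\bigl\{\bigl((a_j(z),n),\,(b_j(z),\beta),\,z\bigr):
z\in Z_{n,\beta}\bigr\},\qquad j=d(n,\beta).
\]

The set $Y$ is closed. Indeed, over the clopen set
$Z_{n,\beta}\subset X_3$ it coincides with the compact set
$Y_{n,\beta}$. A point outside $Y$ whose third coordinate is $\infty$
lies in one of the open sets
\[
(M\times\{n\})\times(I\times\{\beta\})\times(X_3\setminus Z_{n,\beta}),
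\]
and these miss $Y$. The first two coordinates define a map from $Y$ to
the product of the one-point compactifications of $\omega$ and
$\omega_1$. Each fiber of this map is a copy of some $Z_j$, of $M$, of
$I$, or of a point. By Proposition~\ref{standard}(b),
$Y\in\C_L(\omega_1)$. So we may assume that $Y\subset U$.

The map $X_1\to I^{r-1}$ which equals $m$ on $M\times\{n\}$ and $0$
elsewhere is continuous. Compose it with the projection $Y\to X_1$,
extend the result over $U$, and approximate the extension within $\e$ by
some $u_{\varphi(n)}$. In the same way, the function $X_2\to I$ which is
the projection on $I\times\{\beta\}$ and $0$ elsewhere gives some
$v_{\psi(\beta)}$. On $Y_{n,\beta}\cong Z_{d(n,\beta)}$, the map
$(u_{\varphi(n)},v_{\psi(\beta)})$ is $\e$-close to $g_{d(n,\beta)}$.
Therefore $d(n,\beta)\le c(\varphi(n),\psi(\beta))$.
\end{proof}

\begin{lem}\label{cohen}
Let $\omega_1\le\tau<\kappa$. In the extension of a model $V$ of ZFC by
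$\kappa$ Cohen reals there is no majorant
$c\colon\tau\times\tau\to\omega$.
\end{lem}

\begin{proof}
Let $H\colon\kappa\to\omega$ be generic over $V$ for the poset of finite
partial functions. We use the standard properties of this forcing
\cite[Chapters~VII and VIII]{kunen}. It preserves cardinals. A function
in $V[H]$ from an infinite set in $V$ of size $\mu$ to the ordinals lies
in $V[H|_S]$ for some $S\in V$ with $|S|\le\mu$. For disjoint
$S,T\in V$, the function $H|_T$ is generic over $V[H|_S]$.

Let $c\colon\tau\times\tau\to\omega$ lie in $V[H|_S]$, where
$|S|\le\tau$. Choose in $V$ an injection
$\iota\colon\omega\times\omega_1\to\kappa\setminus S$, and put
$d=H\circ\iota$. Any function $\varphi\colon\omega\to\tau$ lies in
$V[H|_{S'}]$ for a countable set $S'$. There is $\beta<\omega_1$ such
that $\iota(\omega\times\{\beta\})$ misses $S'$. Then $d(\cdot,\beta)$
is a Cohen real over $V[H|_{S\cup S'}]$, so no function of that model
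bounds it. But that model contains the function
$n\mapsto c(\varphi(n),\eta)$ for every $\eta<\tau$. Hence there is no
possible value for $\psi(\beta)$.
\end{proof}

We can now state our main result.

\begin{thm}\label{main}
Let $\tau$ be an uncountable cardinal.
\begin{itemize}
\item[(a)] The class $\C_L(\tau)$ has a universal element for every
complex $L$ in each of the following cases: $\tau$ is a strong limit
cardinal; GCH holds; $\tau=\omega_1=\dd$.
\item[(b)] In any extension by more than $\tau$ Cohen reals, the class
$\C_L(\tau)$ has a universal element if and only if $L$ is quasi-finite
with respect to compacta.
\end{itemize}
\end{thm}

\begin{proof}
In each case of (a) we have $\dd(\lambda)\le\tau$ for all infinite
$\lambda<\tau$, so Proposition~\ref{exist} applies. In (b), the ``if''
part is Proposition~\ref{qf}, and the ``only if'' part follows from
Lemmas~\ref{majorant} and \ref{cohen}.
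\end{proof}

For cohomological dimension the Cohen model can be replaced by an exact
condition. Fix a prime $p$, and let $K$ be a locally finite countable
simplicial complex of the homotopy type of
\[
K(\Z/p,1)\vee K(\Z[1/p],1).
\]
Let $\mathcal R$ be the class of finite simply connected complexes whose
reduced homology groups are finite $p$-groups. By Serre's theorem their
homotopy groups are finite $p$-groups as well. For $R\in\mathcal R$ the
space $\Map_*(K,R)$ is weakly contractible. For the first summand this
is Miller's theorem. For the second it follows by obstruction theory,
since $K(\Z[1/p],1)$ is acyclic with coefficients in finite $p$-groups.
Hence the inclusion of constant maps
\begin{equation}\label{null}
R\to\Map(K,R)\quad\text{is a weak equivalence.}
\end{equation}

We say that a map $\pi\colon X\to P$ \emph{avoids} a map
$q\colon R\to P$ if $\pi$ is not homotopic to $q\ell$ for any
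$\ell\colon X\to R$.

\begin{lem}\label{step}
Let $q_i\colon R_i\to P$ be finitely many maps between members of
$\mathcal R$. Let $N$ be a finite polyhedron, $\pi\colon N\to P$ a map
avoiding all $q_i$, and $(A,f)$ a $K$-problem on $N$. Then there are a
finite polyhedron $\widetilde N$ and a map
$\rho\colon\widetilde N\to N$ solving $(A,f)$ such that $\pi\rho$ avoids
all $q_i$.
\end{lem}

\begin{proof}
Write $N=N'\cup N''$, where $N'$ and $N''$ are subpolyhedra, $A$ misses
$N''$, and $f$ extends over $N'$. After a homotopy, we may assume that
the extension $f\colon N'\to K$ is piecewise linear. Consider the
polyhedron
\[
E=\{(x,f(x)):x\in N'\}\cup(N''\times K)\subset N\times K
\]
and its projection $\rho\colon E\to N$. The projection $E\to K$ shows
that $\rho$ solves $(A,f)$.

Let $R\in\mathcal R$. The space $\Map(N,R)$ is the homotopy pullback of
$\Map(N',R)$ and $\Map(N'',R)$ over $\Map(N'\cap N'',R)$. The space
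$\Map(E,R)$ has the same description with $N''\times K$ in place of
$N''$. By \eqref{null}, $\rho^*\colon[N,R]\to[E,R]$ is a bijection.
Using this for $R=R_i$ and $R=P$, we see that $\pi\rho$ avoids all
$q_i$.

Exhaust $E$ by an increasing sequence of finite subpolyhedra $E_n$. The
spaces $\Map(E_n,R)$ have finitely many components and finite
fundamental groups. So the $\varprojlim^1$ term in the Milnor sequence
vanishes, and $[E,R]=\varprojlim[E_n,R]$. Suppose that no
$\pi\rho|_{E_n}$ avoids $q_i$. Then the sets
\[
\{[\ell]\in[E_n,R_i]:q_i\ell\simeq\pi\rho|_{E_n}\}
\]
form an inverse sequence of nonempty finite sets. A point of its limit
gives a map $\ell\colon E\to R_i$ with $q_i\ell\simeq\pi\rho$, which is
impossible. Hence $\widetilde N=E_n$ has the required properties for
large $n$.
\end{proof}

\begin{pro}\label{lower}
Let $U$ be a compactum with $\wt(U)<\dd$ and $\dim_{\Z/p}U<\infty$. Then
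some metrizable compactum $Y$ with $\dim_{\Z/p}Y\le1$ and
$\dim_{\Z[1/p]}Y\le1$ does not embed in $U$.
\end{pro}

\begin{proof}
Choose $m\ge2$ with $m>\dim_{\Z/p}U$. Let $P\in\mathcal R$ be a
polyhedral Moore space $M(\Z/p,m)$. For $k\ge1$, let $P\langle k\rangle$
be its $k$-connected cover. The reduced homology groups of
$P\langle k\rangle$ are finite $p$-groups. By
\cite[Proposition~4C.1]{hat}, we may give $P\langle k\rangle$ a cell
structure with one vertex and, for each cyclic summand of each
$H_j(P\langle k\rangle)$, $j>k$, a $j$-cell and a $(j+1)$-cell that
realize this summand. Let $R_{k,d}$ be the subcomplex consisting of the
vertex and the pairs of cells with $j\le d$. The complexes $R_{k,d}$ are
$k$-connected members of $\mathcal R$. They increase with $d$ and
exhaust $P\langle k\rangle$. Denote by $q_{k,d}\colon R_{k,d}\to P$ the
restriction of the map $P\langle k\rangle\to P$.

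Let $(A,f)\in\E(U,P)$. The obstructions to lifting $f$ through the
Whitehead tower of $P$ lie in the groups $\check H^j(A;\pi_j(P))$,
$j\ge m$. These vanish, because $\dim_{\Z/p}A<m$ and each $\pi_j(P)$ is
a finite $p$-group. So $f$ lifts, up to homotopy, to every
$P\langle k\rangle$. Since $A$ is compact, there is a function $F_{A,f}$
such that
\begin{equation}\label{growth}
f\ \text{ does not avoid }\ q_{k,d}\quad\text{whenever }\
d\ge F_{A,f}(k).
\end{equation}

To each sequence $t=(d_0,d_1,\dots)$ of non-negative integers we
associate an inverse sequence of finite polyhedra
$P=N_0\leftarrow N_1\leftarrow\cdots$. Let $\pi_i\colon N_i\to P$ be the
projection, and put $k_i=\max\{1,\dim N_i\}$. We arrange that $\pi_i$
avoids the constant map from a point to $P$ and the maps
$q_{k_j,d_j}$, $j<i$. This holds for $i=0$, since $P$ is not
contractible. Suppose that it holds for $i$. Every map
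$N_i\to R_{k_i,d_i}$ is null-homotopic, while $\pi_i$ is not, so $\pi_i$
also avoids $q_{k_i,d_i}$. Obtain $N_{i+1}\to N_i$ from
Lemma~\ref{step}, applied to all these maps and to a $K$-problem on
$N_i$. Enumerate the problems so that the pullback of each member of
each countable family $\E(N_j,K)$ is treated at some step $i\ge j$. We
make all choices by a fixed rule, so that $N_i$ and $k_i=k_i(t)$ depend
only on $d_0,\dots,d_{i-1}$.

Let $Y_t=\varprojlim N_i$. By \eqref{reduce} we have $\ed Y_t\le[K]$, so
$\dim_{\Z/p}Y_t\le1$ and $\dim_{\Z[1/p]}Y_t\le1$. By \eqref{cont}, the
projection $\pi\colon Y_t\to P$ avoids every $q_{k_i,d_i}$.

For $(A,f)\in\E(U,P)$ put
\[
T_{A,f}=\{t: d_i<F_{A,f}(k_i(t))\ \text{ for all } i\}.
\]
For $t\in T_{A,f}$, the term $d_i$ is bounded in terms of
$d_0,\dots,d_{i-1}$. By induction on $i$, the set $T_{A,f}$ is therefore
pointwise bounded by a single sequence. There are fewer than $\dd$ of
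these sets, so some $t$ belongs to none of them.

Suppose that $Y_t\subset U$ for this $t$. Choose $(A,f)\in\E(U,P)$ with
$Y_t\subset A$ and $f|_{Y_t}\simeq\pi$. Since $t\notin T_{A,f}$, we have
$d_i\ge F_{A,f}(k_i)$ for some $i$. By \eqref{growth}, $\pi$ does not
avoid $q_{k_i,d_i}$, a contradiction.
\end{proof}

\begin{thm}\label{cohom}
Let $G$ be a nonzero countable abelian group and $n\ge2$.
\begin{itemize}
\item[(a)] Suppose that $G$ is not a rational vector space. Then $\dd$
is the least weight of a compactum of finite $\dim_G$ that contains a
copy of every metrizable compactum with $\dim_G\le n$. The class of
compacta of weight $\le\omega_1$ with $\dim_G\le n$ has a universal
element if and only if $\dd=\omega_1$.
\item[(b)] For every such $G$, rational or not, the existence of a
universal element in the class of compacta of weight $\le\omega_1$ with
$\dim_G\le n$ is independent of ZFC.
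\end{itemize}
\end{thm}

\begin{proof}
Let $L=K(G,n)$.

(a) Apply Lemma~\ref{family} to $B=I^\omega$, and take the one-point
compactification of the topological sum of the resulting spaces $W$. It
has weight $\le\dd$, it contains all members of $\C_L$, and it has
$\dim_G\le n$ by Proposition~\ref{standard}(b). Conversely, let
$\dim_GU<\infty$ and $\wt(U)<\dd$. By Proposition~\ref{bockstein}(a),
$\dim_{\Z/p}U<\infty$ for some $p$. Proposition~\ref{lower} gives a
metrizable compactum $Y$ that does not embed in $U$, and
$\dim_GY\le2\le n$ by Proposition~\ref{bockstein}(b). This proves the
first assertion. The second follows from it and from
Theorem~\ref{main}(a).

(b) Both $\dd=\omega_1$ and $\dd>\omega_1$ are consistent with ZFC
\cite{blass}. So by (a) it remains to treat rational vector spaces, for
which $\dim_G=\dim_\Q$. By Theorem~\ref{main}, it suffices to show that
$L=K(\Q,n)$ is not quasi-finite with respect to compacta (compare
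\cite[Corollary~2.2]{karval}).

Let $\sigma\colon S^n\to L_i$ represent a nonzero element of $\pi_n(L)$,
and suppose that $L_i\subset L_j$ is as in the definition of
quasi-finiteness. The class of $\sigma$ has infinite order in
$H_n(L_j)$. Hence there is $\eta\in H^n(L_j;\Z)$ with
$\sigma^*\eta=s\theta$, where $s\ne0$ and $\theta$ generates
$H^n(S^n;\Z)$. Take a prime $p$ not dividing $s$, and let
$Z=\Pi_p\times I^{n-1}$, where $\Pi_p$ is the Pontryagin surface. Then
$\dim Z=n+1$ and $\dim_\Q Z=\dim_{\Z[1/p]}Z=n$ \cite{dr}. Some map
$f\colon A\to S^n$ of a closed subset of $Z$ does not extend over $Z$.
By Hopf's extension theorem, $\delta f^*\theta$ is a nonzero element of
$\check H^{n+1}(Z,A;\Z)$, which is a $p$-primary torsion group. But
$\sigma f$ extends to a map $Z\to L_j$, so $s\,\delta f^*\theta=0$. This
is a contradiction.
\end{proof}

Since $\dd>\omega$, Theorem~\ref{cohom}(a) includes the metrizable case.
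For instance, under GCH the class of compacta of weight $\le\tau$ with
$\dim_\Z\le n$, $n\ge2$, has a universal element if and only if $\tau$
is uncountable.

\end{document}
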